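\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,slashed}

\begin{document}

\title{\bf Penguin and tree values of $|V_{ts}V_{tb}^*|$ compared without the leading resolved-photon corrections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
New Physics (NP) can be sought by comparing the value of $|V_{ts}V_{tb}^*|$ given by the radiative penguin with its tree and box values. The best radiative value comes from $\bar B\to X_s\gamma$. It suffers from three nonlocal corrections of order $\Lambda/m_b$, usually regarded as irreducible. We show, within the standard soft-collinear factorization, that inclusive $\Lambda_b\to X_s\gamma$ decay avoids them: a) the charm loop with a soft gluon is absent, at every photon energy and to all orders in $\alpha_s$; b) the gluon-to-photon conversion term vanishes at lowest order in the CP-averaged integrated rate; c) the quark-to-photon conversion term is removed, to all orders, by a linear weight in the angle between the photon and the baryon polarization. Only loop corrections to b) survive at order $\Lambda/m_b$. We also compute the ${\cal O}(\alpha_s)$ correction to the weighted rate. The gain is in theoretical accuracy; the measurement needs a $Z$ factory.
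\end{abstract}

\section{Introduction}

A flavor observable can reveal NP only to the accuracy with which its Standard Model (SM) value is known. Hadronic uncertainties are often reduced by taking ratios of $b\to d$ and $b\to s$ transitions. This fails for NP which treats $d$ and $s$ alike, since such NP cancels as well.

Golutvin and Shevchenko \cite{gs} considered NP of this kind, assuming also that it leaves tree decays and CKM unitarity intact. They proposed to extract $V\equiv|V_{ts}V_{tb}^*|$ from processes of three topologies and to test whether
\begin{equation}
\zeta^{(1)}=\frac{V_{box}}{V_{peng}}\;,\qquad
\zeta^{(2)}=\frac{V_{peng}}{V_{tree}}\;,\qquad
\zeta^{(3)}=\frac{V_{tree}}{V_{box}}
\end{equation}
equal one. Their penguin mode was $B\to K^*\gamma$. The error on $\zeta^{(2)}$ was 16--21\%, mostly from the form factor.

Today the inclusive mode does much better. The latest prediction and the experimental average for $Br(\bar B\to X_s\gamma)$ are $(3.54\pm0.14)\cdot10^{-4}$ and $(3.49\pm0.19)\cdot10^{-4}$ \cite{misiak}, which means
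\begin{equation}
\zeta^{(2)}=0.993\pm0.027_{exp}\pm0.020_{th}\;. \label{now}
\end{equation}
Here a different hadronic obstacle appears. The photon may be produced far from the weak vertex. Such ``resolved'' photons give corrections of first order in $\Lambda/m_b$, where $\Lambda$ is a hadronic scale, and these depend on unknown nonlocal matrix elements \cite{lnp,blnp}. The largest one has been modelled with the help of its moments \cite{gp}. A recent estimate puts it between 2.6\% and 13\% of the rate \cite{update}. Its radiative corrections are now being computed \cite{nlo}, but they do not determine the matrix element.

We therefore ask whether some radiative rate is free of these corrections. We find that the part of the $\Lambda_b\to X_s\gamma$ rate in which the baryon spin is opposite to the photon is free of all three at the order at which they are estimated for mesons. Two of them are absent to all orders.

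The closest earlier result is Voloshin's remark that the local $1/m_c^2$ term of the charm loop, being chromomagnetic, vanishes for $\Lambda_b$ \cite{vol} (see also \cite{col}). That fixes one moment of one of the three nonlocal functions. The contribution of the electromagnetic dipole alone to $\Lambda_b\to X_s\gamma$ is known, including the angular distribution, the local power corrections \cite{gks,col} and the subleading shape functions \cite{km}. Radiative decays of polarized $\Lambda_b$ at the $Z$ pole were proposed as a probe of chirality in \cite{hk}. The classification of resolved amplitudes, which we repeat below in order to follow the spin, is due to \cite{blnp}.

Section 2 recalls the meson case and states our assumptions. The derivation and its consequences are given in Section 3, and Section 4 concludes.

\section{Overview of the inclusive strategy}

We use the SM operator basis of \cite{misiak} and let NP change the Wilson coefficients of the penguin operators. The important operators are the charm current-current operators $Q_{1,2}$ and the dipoles
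\begin{equation}
Q_7=\frac{e\,m_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}b_R\,F_{\mu\nu}\;,\qquad
Q_8=\frac{g\,m_b}{16\pi^2}\,\bar s_L\sigma^{\mu\nu}T^ab_R\,G^a_{\mu\nu}\;.
\end{equation}
We write $\hat C_2=C_2-C_1/6$. The photon energy $E$ is cut at $E>E_0$, and $\Delta=m_b-2E_0$. For a meson the resolved photons change the CP-averaged rate by \cite{blnp}
\begin{equation}
\frac{\delta\Gamma}{\Gamma}=\frac{\hat C_2}{C_7}\frac{\Lambda_{17}}{m_b}
+4\pi\alpha_s\frac{C_8}{C_7}\frac{\Lambda_{78}}{m_b}
+4\pi\alpha_s\frac{C_8^2}{C_7^2}\frac{\Lambda_{88}}{m_b}\;. \label{meson}
\end{equation}
Here the coefficients are real, and we have included the local term of \cite{vol} in $\Lambda_{17}$. The three terms describe a photon produced by a charm pair and a soft gluon, by conversion of a gluon, and by conversion of the strange quark. Their published estimates are collected in Table 1.

Our assumptions are those under which (\ref{meson}) was obtained.
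\begin{itemize}
\item The $u,d,s$ quarks are massless and $m_c^2\sim m_b\Lambda$.
\item For $m_b-2E\sim\Lambda$ the amplitude factorizes as in soft-collinear effective theory. The expansion parameter is $\lambda=(\Lambda/m_b)^{1/2}$, and the rate contains only its even powers. This factorization is standard, though not a rigorous theorem.
\item For the integrated rate $\Lambda\ll\Delta\ll m_b$, and terms of order $\Lambda\Delta/m_b^2$ count as second order. The ``direct'' contributions, in which the photon leaves the hard vertex, then reduce to local operators and have no $\Lambda/m_b$ correction \cite{blnp}.
\end{itemize}
The last property also holds at fixed spin, since the forward matrix element of $\bar h\Gamma D_\mu h$ vanishes for any Dirac matrix $\Gamma$. Here $h$ is the static heavy quark field.

\section{Comparison of CKM matrix elements with polarized baryons}

In the baryon rest frame let the photon move along $+z$, with momentum $q=E\bar n$ and $\bar n=(1,0,0,1)$. The hadronic jet moves along $-z$. Split the unpolarized rate as $\Gamma=\Gamma_++\Gamma_-$, according to the baryon spin projection $\pm\frac12$ on the photon direction.

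Suppose the baryon has polarization $P$ along an axis at an angle $\theta$ to the photon. The two projections occur with probabilities $(1\pm P\cos\theta)/2$. They do not interfere once the hadrons are summed over, because $J_z$ is conserved. Hence
\begin{equation}
\frac{d\Gamma}{d\cos\theta}=\frac{\Gamma_+}{2}(1+P\cos\theta)+\frac{\Gamma_-}{2}(1-P\cos\theta)\;,
\end{equation}
and for any $P\neq0$ one can measure
\begin{equation}
\Gamma_-=\int_{-1}^{1}d\cos\theta\;w(\theta)\,\frac{d\Gamma}{d\cos\theta}\;,\qquad
w(\theta)=\frac12\left(1-\frac{3\cos\theta}{P}\right). \label{weight}
\end{equation}
In CP averages the spin of the antibaryon is understood to be reversed.

We need only one property of the $\Lambda_b$. In the heavy quark limit its light degrees of freedom have $j^P=0^+$, so its spin is that of the $b$ quark \cite{iw}. If $h_\pm$ annihilates a $b$ quark with $S_z=\pm\frac12$, then
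\begin{equation}
h_+|\Lambda_b,-\rangle=0\;,\qquad h_-|\Lambda_b,+\rangle=0\;. \label{spin}
\end{equation}
The same is true for $\Xi_b^0$ and $\Xi_b^-$. A meson contains both orientations of the $b$ spin, so there the amplitudes with $h_+$ and $h_-$ can interfere.

\subsection{Analysis of the resolved amplitudes}

Each term of the amplitude consists of a hard vertex and of insertions of soft-collinear interactions. The vertex contains $h$ and collinear fields on the jet side and on the photon side. The counting rules are as follows \cite{bf,blnp}.

A minimal vertex, with one field on each side, is of order one. Every further collinear field, transverse collinear derivative or factor $m_c$ costs $\lambda$. At leading power soft gluons enter only through Wilson lines, which change neither spin nor flavor. Every soft quark field or soft field strength coupled to a collinear sector costs at least $\lambda$. A soft derivative at the vertex, or a $1/m_b$ correction to the heavy quark Lagrangian, costs $\lambda^2$.

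The only amplitude of order one is direct, with $s_L$ on the jet side. The rate through $\lambda^2$ therefore requires all amplitudes of order $\lambda$, and those of order $\lambda^2$ which interfere with the leading one. The latter must have a jet with the flavor and chirality of $s_L$, since the jet conserves both at leading power.

Two cases can be set aside at once. First, suppose the photon side couples to no soft field. A charm loop of this kind belongs to the direct coefficient. Light quarks give the photon distribution amplitudes \cite{bbk}. Those which conserve chirality start at $\Lambda^2/m_b^2$. The chirality-odd one is of order $\lambda^2$, but its jet does not have the quantum numbers of $s_L$. Second, a single collinear gluon cannot turn into a photon by coupling to a single soft field strength. The color factor would be $\delta^{ab}$, and the amplitude vanishes by charge conjugation, with or without derivatives.

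At order $\lambda$ a resolved amplitude has a minimal vertex and one soft field. By the second remark the photon-side field is a quark. So the vertex is $b\to sg$ with the $s$ quark moving along the photon. We call this type I, and include in it all further insertions on the same vertex.

At order $\lambda^2$ there are two more possibilities.
\begin{itemize}
\item The vertex is of order $\lambda$ and the photon side couples to one soft field. The jet side must carry the quantum numbers of $s_L$, so the photon side is neutral in flavor and chirality, and the soft field is a field strength. A single gluon is excluded. The photon side is therefore a $q\bar q$ pair created by a chirality-conserving current, or two gluons, and the jet side is a single $s_L$. This is type II. It contains the charm loop and the up loop.
\item The vertex is minimal, with $s_L$ on the jet side and a gluon on the photon side. The gluon couples to two soft fields, $\bar qq$ or $GG$. This is type III.
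\end{itemize}
Corrections to (\ref{spin}) cost $\lambda^2$, so to this order they affect only the direct amplitude.

In all these vertices the collinear momenta lie along the $z$ axis. Conservation of $J_z$ then fixes the spin of the $b$ quark, which can only be $\pm\frac12$:
\begin{equation}
\begin{array}{l|c|l|l|c}
\mbox{type}&\mbox{order}&\mbox{jet side, }J_z&\mbox{photon side, }J_z&\mbox{field}\\ \hline
\mbox{leading direct}&1&s_L,\ +\frac12&\gamma,\ \pm1&h_-\\
\mbox{I}&\lambda&g,\ \pm1&s_L,\ -\frac12&h_+\\
\mbox{II}&\lambda^2&s_L,\ +\frac12&q\bar q,\ 0;\quad gg,\ 0,\pm2&h_+\\
\mbox{III}&\lambda^2&s_L,\ +\frac12&g,\ \pm1&h_-
\end{array}\label{list}
\end{equation}
No expansion in $\alpha_s$ was used to obtain this list.

Now apply (\ref{spin}). Types I and II annihilate the state $|\Lambda_b,-\rangle$. The only resolved term of order $\lambda^2$ in $\Gamma_-$ is thus the interference of type III with the leading amplitude.

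The leading amplitude annihilates the state $|\Lambda_b,+\rangle$. To order $\lambda^2$ the rate $\Gamma_+$ is therefore the square of the amplitudes of order $\lambda$. It contains the square of type I, which is the last term of (\ref{meson}). It does not contain type II.

This gives our first result. {\it At order $\Lambda/m_b$ and to all orders in $\alpha_s$, type II contributes to neither $\Gamma_-$ nor $\Gamma_+$, and type I contributes only to $\Gamma_+$.} It holds at each photon energy in the endpoint region, and for baryons and antibaryons separately. In particular, the whole nonlocal function behind $\Lambda_{17}$ vanishes, even for unpolarized baryons.

\subsection{Analysis of the gluon conversion}

Type III acts on the same spin state as the leading amplitude, so it needs a separate argument. Choose the gauge $\bar n\cdot A=0$ for the soft gluon field.

Let $D$ be the massless scalar propagator and $f$ a slowly varying field. Since $(q+k)^2\simeq2E\,\bar n\cdot k$ for soft $k$,
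\begin{equation}
\int d^4x\,e^{iqx}f(x)D(x-y)\simeq\frac{e^{iqy}}{2E}\int_0^\infty dr\,f(y+r\bar n)\;. \label{eik}
\end{equation}
Indeed, for $f=e^{ikx}$ both sides give $ie^{i(q+k)y}/(2E\,\bar n\cdot k+i0)$.

The gluon is created at the origin, meets a light quark line at $s\bar n$, and the photon leaves that line at $r\bar n$. The quark propagator has the numerator $E\slashed{\bar n}$ in one diagram and $-E\slashed{\bar n}$ in the crossed one. Using (\ref{eik}) twice, the gluon field in $Q_8$ is replaced by
\begin{equation}
A^a_\mu(0)\to\frac{eg}{4E}\int_0^\infty\! ds\int_s^\infty\! dr\sum_q e_q
\left[\bar q(r\bar n)\slashed\epsilon^*\slashed{\bar n}\gamma_\mu T^aq(s\bar n)
-\bar q(s\bar n)\gamma_\mu\slashed{\bar n}\slashed\epsilon^*T^aq(r\bar n)\right].
\end{equation}
Here $\epsilon$ is the photon polarization, and only transverse $\mu$ contributes. We use
$$
\slashed\epsilon^*\slashed{\bar n}\gamma_\mu=-\slashed{\bar n}\left(\epsilon_\mu^*+\tfrac12[\slashed\epsilon^*,\gamma_\mu]\right),\qquad
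\gamma_\mu\slashed{\bar n}\slashed\epsilon^*=-\slashed{\bar n}\left(\epsilon_\mu^*-\tfrac12[\slashed\epsilon^*,\gamma_\mu]\right).
$$
For circular polarization $\frac12\slashed{\bar n}[\slashed\epsilon^*,\gamma_\mu]=-\sigma\epsilon^*_\mu\slashed{\bar n}\gamma_5$, where $\sigma=\pm1$ depends on the helicity. Exchanging $r$ and $s$ in the second term gives
\begin{equation}
A_\mu^a(0)\to\frac{eg}{4E}\,\epsilon^*_\mu\,(iK^a+\sigma K_5^a)\;,
\end{equation}
with
\begin{eqnarray}
K^a&=&i\int_0^\infty\! dr\int_0^\infty\! ds\;\mbox{sgn}(r-s)\sum_qe_q\,\bar q(r\bar n)\slashed{\bar n}T^aq(s\bar n)\;,\nonumber\\
K_5^a&=&\int_0^\infty\! dr\int_0^\infty\! ds\sum_qe_q\,\bar q(r\bar n)\slashed{\bar n}\gamma_5T^aq(s\bar n)\;.
\end{eqnarray}
Time ordering plays no role, as these fields anticommute at distinct points of the light ray. Hermitian conjugation exchanges $r$ and $s$, so both operators are Hermitian.

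Type III thus amounts to the substitution $C_7\to C_7+(\pi\alpha_s/E)\,C_8\,T^a(iK^a+\sigma K^a_5)$ in the leading amplitude. In the rate, the two weak vertices are separated along the jet by a distance which is Fourier conjugate to $m_b-2E$. Integration over $E$ with $\Delta\gg\Lambda$ sets this distance to zero. With $E\simeq m_b/2$ we obtain
\begin{equation}
\frac{\delta\Gamma_-}{\Gamma_-}=\frac{4\pi\alpha_s}{m_b}\left[\sigma\,\mbox{Re}\frac{C_8}{C_7}\,\langle K_5\rangle-\mbox{Im}\frac{C_8}{C_7}\,\langle K\rangle\right],\qquad
\langle K_{(5)}\rangle=\frac{\langle h_-^\dagger T^aK^a_{(5)}h_-\rangle}{\langle h_-^\dagger h_-\rangle}\;. \label{conv}
\end{equation}
The heavy fields are at the origin, and both averages are real. So far the hadron was arbitrary. As a check, the meson rate is indeed governed by the $\gamma_5$ function \cite{blnp}, and the meson CP asymmetry by the vector function \cite{acp}.

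Now reflect all fields in a plane containing the $z$ axis, and then rotate the heavy quark spin back. This is a symmetry of the static theory. It preserves $\bar n$ and $h_-^\dagger T^ah_-$, and it changes the sign of $K_5^a$. It leaves $|\Lambda_b,-\rangle$ invariant up to a phase, because the light degrees of freedom have spin zero. (In a meson it would flip the light spin.) Therefore
\begin{equation}
\langle K_5\rangle_{\Lambda_b}=0\;. \label{k5}
\end{equation}
The other term in (\ref{conv}) is odd in the weak phase. It is zero in the SM, and for any NP phase it cancels in the CP average.

This is our second result. {\it At lowest order, type III does not contribute to the CP-averaged integrated rate of the $\Lambda_b$.} No flavor symmetry is needed.

Unlike the first result, this one does not extend to all orders. Loops give strong phases to the $b\to s\gamma$ and $b\to sg$ vertices and to the conversion, so the vector operator can then contribute. A closed charm loop also allows a two-gluon operator. The light-quark loops cancel in that case, because $e_u+e_d+e_s=0$. All these terms have at least one loop more than (\ref{conv}), and we denote their sum by $\delta_{loop}$.

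The terms in which the photon couples to the soft quark line can be reduced further, by adapting the $SU(3)$ argument used for mesons \cite{mis09}. They transform as the quark charge matrix, which is an octet. An octet has one reduced matrix element in the baryon antitriplet, so these terms are proportional to the charge of the light pair. That charge is $\frac13$ for $\Lambda_b$ and $-\frac23$ for $\Xi_b^-$. In the $SU(3)$ limit they cancel, to all orders, in
\begin{equation}
\tfrac23\,\Gamma_-(\Lambda_b)+\tfrac13\,\Gamma_-(\Xi_b^-)\;. \label{su3}
\end{equation}

\subsection{Analysis of the short-distance part}

Write the partonic rates as
\begin{equation}
\Gamma=\Gamma_0\Phi\;,\qquad\Gamma_\pm=\Gamma_0\Phi_\pm\;,\qquad\Gamma_0=\frac{G_F^2\alpha\,m_b^5}{32\pi^4}\,V^2\;.
\end{equation}
The function $\Phi=|C_7|^2+\dots$ is the same as for mesons, and its ${\cal O}(\alpha_s^2)$ evaluation is given in \cite{misiak}. By (\ref{list}) every two-body contribution belongs to $\Phi_-$. To find $\Phi_-$ at ${\cal O}(\alpha_s)$ it is thus enough to split $b\to s\gamma g$ by spin. We keep $Q_{1,2,7,8}$ and set $V_{ub}=0$.

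Put $m_b=1$. Let $p,q,k$ be the momenta of $s,\gamma,g$, and define
$$
x=2E\;,\quad y=2E_g\;,\quad \bar x=1-x=2pk\;,\quad\bar y=1-y=2pq\;,\quad t=x+y-1=2qk\;.
$$
We denote right-handed spinors by $|q]$, with $\langle ij\rangle[ji]=2k_ik_j$. The right-handed parts of the two $b$ spinors are
\begin{equation}
|b_+]=|q]/\sqrt x\;,\qquad|b_-]=\slashed p_b|q\rangle/\sqrt x\;. \label{bsp}
\end{equation}
For an outgoing boson of helicity $L$ or $R$, $\slashed k\slashed\epsilon^*$ equals $\sqrt2\,|k][k|$ or $\sqrt2\,|k\rangle\langle k|$.

Let boson 1 come from the dipole vertex $|1][1|$, which makes it left-handed. Let boson 2 be radiated from the quark lines. The amplitude is
$$
M=[p|\left(\frac{2p\epsilon_2^*-\slashed k_2\slashed\epsilon_2^*}{2pk_2}\,|1][1|\;-\;|1][1|\,\frac{2p_b\epsilon_2^*-\slashed k_2\slashed\epsilon_2^*}{2p_bk_2}\right)|b]\;.
$$
Its eikonal part is $[p1][1b]\,\mbox{tr}(\slashed k_2\slashed\epsilon_2^*\slashed p\slashed p_b)/(4\,pk_2\;p_bk_2)$. Using $2pk_1+2p_bk_2=1$, we get
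\begin{equation}
M^{LL}=\frac{\sqrt2\,[12]}{2p_bk_2}\left(\frac{[p2][1b]}{2pk_2}+[p1][2b]\right),\qquad
M^{LR}=\frac{\sqrt2\,[p1]^2[1b]\langle2p\rangle\langle12\rangle}{(2pk_2)(2p_bk_2)}\;.
\end{equation}
The dipoles contribute $C_7M(1{=}\gamma,2{=}g)+c_8M(1{=}g,2{=}\gamma)$, where $c_8=-C_8/3$.

With both bosons on shell, the charm loop reduces to a vertex $\bar s_Lb_R\,F\tilde G$. It adds $\sqrt2\,c\,[pb][qk]^2/t$ to the $LL$ amplitude and gives an $RR$ amplitude of the same modulus. Its coefficient is
\begin{equation}
c=-\frac{\hat C_2}{3}\kappa(t)\;,\qquad\kappa(t)=1-4u\arctan^2\frac1{\sqrt{4u-1}}\;,\qquad u=\frac{m_c^2-i0}{m_b^2\,t}\;.
\end{equation}
We take the loop function, and fix the sign and normalization, from the unpolarized $Q_2$--$Q_7$ term in eq.~(8) of \cite{blnp}.

Inserting (\ref{bsp}), the $LL$ amplitudes become
\begin{eqnarray*}
{\cal A}^{LL}_+&=&-\sqrt{\frac2x}\,\frac{[qk]^2[pq]}{t}\left(\frac{t\,C_7}{y}-\frac{t\,c_8}{x\bar y}-c\right),\\
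{\cal A}^{LL}_-&=&\sqrt{\frac2x}\,[qk][pk]\left(\frac{1-\bar xy}{\bar xy}\,C_7-\frac{1+x}{x}\,c_8+c\right).
\end{eqnarray*}
Each of the other three helicity configurations involves only one of $C_7$, $c_8$ and $c$. Adding the squares, with $C_F=4/3$,
\begin{equation}
\frac{d^2\Phi_\pm}{dx\,dy}=\frac{C_F\alpha_s}{4\pi}\,W_\pm\;,\qquad\bar x<y<1\;,
\end{equation}
where
\begin{eqnarray}
W_+&=&\frac{2\bar y}{x}\left\{\left|\frac{t\,C_7}{y}-\frac{t\,c_8}{x\bar y}-c\right|^2+\left|\frac{t\bar x\,c_8}{x\bar y}\right|^2+|c|^2\right\},\label{wp}\\
W_-&=&\frac{2t\bar x}{x}\left\{\left|\frac{1-\bar xy}{\bar xy}C_7-\frac{1+x}{x}c_8+c\right|^2+\left|\frac{x\bar y\,C_7}{\bar xy}\right|^2+\left|\frac{\bar x\,c_8}{x}\right|^2+|c|^2\right\}.\label{wm}
\end{eqnarray}

These expressions can be checked through their sum,
\begin{eqnarray*}
W_++W_-&=&|C_7|^2U(x,y)+|c_8|^2U(y,x)-4t\,\frac{2+xy}{xy}\,\mbox{Re}(C_7c_8^*)\\
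&&+\;4t\,\mbox{Re}[(C_7+c_8)c^*]+4(1-t)|c|^2\;,
\end{eqnarray*}
where $U(x,y)=2t\,[2-(1+x)y+(2x-1)y^2]/(\bar xy^2)$. The sum is symmetric under exchange of the photon and the gluon, as it must be, although $W_+$ and $W_-$ are not. The integral
$$
\int_{\bar x}^1U(x,y)\,dy=\frac{x(2x^2-3x-6)+2(x^2-3)\ln\bar x}{\bar x}
$$
is the known $Q_7$ spectrum \cite{spec}. At $x\to1$ the coefficients of $C_7C_8$, $\hat C_2C_8$ and $\hat C_2^2$ integrate to
$$
\frac{10}{3}\;,\qquad\frac49\int_0^1t\,\mbox{Re}\,\kappa\,dt\;,\qquad\frac49\int_0^1(1-t)|\kappa|^2dt\;,
$$
in agreement with eqs.~(7) and (8) of \cite{blnp}.

The formulae also confirm (\ref{list}). The pole at $\bar y=0$, which calls for the $s\to\gamma$ fragmentation function \cite{klp}, occurs only in $W_+$. The same is true of the term $|c|^2$ at $x=1$. The $Q_8$--$Q_8$ part of $\Phi_-$ is finite for a massless strange quark:
\begin{equation}
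\frac{d\Phi_-^{88}}{dx}=\frac{C_F\alpha_s}{4\pi}\,|C_8|^2\,\frac{2\bar x(1+x^2)}{9x}\;.
\end{equation}
For the other operator pairs, with real coefficients and $\hat C_2$ in place of $C_2$,
\begin{equation}
\Phi_-^{ij}=\Phi^{ij}-\frac{C_F\alpha_s}{4\pi}\,C_iC_j\int_{2E_0/m_b}^1w_{ij}(x)\,dx\;.
\end{equation}
Integration of (\ref{wp}) over $y$ gives
\begin{eqnarray}
w_{77}&=&6-5x+\frac{2\bar x(3-x)}{x}\ln\bar x\;,\qquad
w_{78}=\frac{2(3x-2)}{3x}-\frac{4\bar x^2}{3x^2}\ln\bar x\;,\nonumber\\
w_{27}&=&\frac4{3x}\int_0^x\frac{t(x-t)}{\bar x+t}\,\mbox{Re}\,\kappa\,dt\;,\qquad
w_{28}=\frac4{9x^2}\int_0^xt\,\mbox{Re}\,\kappa\,dt\;,\nonumber\\
w_{22}&=&\frac4{9x}\int_0^x(x-t)\,|\kappa|^2dt\;.
\end{eqnarray}
All five functions are finite at $x=1$, so the subtraction is only of order $\alpha_s\Delta/m_b$.

\subsection{Analysis of $|V_{ts}V_{tb}^*|$ and of the penguin phase}

For the CP-averaged rate we have found
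\begin{equation}
\Gamma_-(\Lambda_b\to X_s\gamma)=\Gamma_0\,\Phi_-\left[1+\delta_{loop}+{\cal O}\!\left(\frac{\Lambda^2}{m_b^2},\frac{\Lambda\Delta}{m_b^2}\right)\right]. \label{main}
\end{equation}
None of the three parameters of (\ref{meson}) appears. The local second-order corrections of the $Q_7$ term are known \cite{gks,col} and can be included in $\Phi_-$.

For the tree process take the semileptonic decay of the same baryon,
$$
\Gamma_{sl}=\Gamma(\Lambda_b\to X_c\ell\bar\nu)=\frac{G_F^2m_b^5}{192\pi^3}\,|V_{cb}|^2\,\Phi_{sl}\;.
$$
The factor $\Phi_{sl}$ has a local heavy quark expansion with no first-order term. Unitarity gives $V_{tree}^2=r_V|V_{cb}|^2$, where $r_V$ is known to about a per mille \cite{misiak}. For the box we use the usual SM expression for $\Delta M_s$, with the short-distance factors $\eta_B$ and $F_{tt}$ as in \cite{gs}. Then
\begin{equation}
\left[\zeta^{(2)}\right]^2=\frac{\pi\,\Phi_{sl}}{6\alpha\,r_V\,\Phi_-}\cdot\frac{\Gamma_-}{\Gamma_{sl}}\;,\qquad
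\left[\zeta^{(1)}\right]^2=\frac{3\alpha\,m_b^5\,\Phi_-}{16\pi^2\eta_BM_W^2F_{tt}\,m_{B_s}f_{B_s}^2\hat B_{B_s}}\cdot\frac{\Delta M_s}{\Gamma_-}\;. \label{zeta}
\end{equation}
To the accuracy of (\ref{main}), $\zeta^{(2)}$ needs no form factor and no nonlocal matrix element. The value of $|V_{cb}|$, the baryon lifetime and its production rate cancel. The ratio $\zeta^{(1)}$ still needs $f_{B_s}^2\hat B_{B_s}$.

Table 1 compares this with the meson case. The half-width of the wider range of \cite{update} corresponds to 2.6\% in $\zeta^{(2)}$, more than the whole theoretical error in (\ref{now}). That contribution is absent already for unpolarized baryons, for which $\Phi$ can be used as it stands. Polarization is needed only to remove the last row.

Several errors remain. The perturbative and parametric errors of $\Phi$ are unchanged, and we have computed $\Phi-\Phi_-$ only at ${\cal O}(\alpha_s)$. Fragmentation in $b\to sq\bar q\gamma$ is not removed; for mesons its uncertainty is below 0.4\% \cite{misiak}. Neither $\delta_{loop}$ nor the second-order resolved terms have been computed. Scaling the meson values by one more power of $\Lambda/m_b$, or by a loop factor, suggests about 1\% in the rate and 0.5\% in $\zeta^{(2)}$. This is an estimate by power counting, not a bound.

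The same results help with the phase of the penguin. For mesons the short-distance SM value of the direct CP asymmetry, about 0.5\% \cite{kn}, is masked by the up and charm loops of type II. The range found in \cite{acp} is from $-0.6\%$ to $2.8\%$. For $\Lambda_b$ these terms are absent by Section 3.1, and (\ref{conv}) vanishes in the SM. The SM asymmetry is therefore the short-distance one, up to the corrections shown in (\ref{main}). A new phase in $C_8/C_7$ brings in $\langle K\rangle$, which cancels in the combination (\ref{su3}).

Finally we estimate the statistics required. For $\Gamma_+\ll\Gamma_-$ the weight (\ref{weight}) has $\langle w\rangle=1$ and $\langle w^2\rangle=\frac34(1+P^{-2})$. With $N$ signal events and no background,
\begin{equation}
\left(\frac{\delta\zeta^{(2)}}{\zeta^{(2)}}\right)^2=\frac{3(1+P^{-2})}{16N}+\left(\frac{\delta P}{4P}\right)^2 .
\end{equation}
At the $Z$ pole $|P|\approx0.5$, and it can be measured in semileptonic decays \cite{hk}. Then $10^4$ events give a statistical error of 1\%. Scaling the baryon yield of \cite{hk} to the $6\cdot10^{12}$ $Z$ bosons foreseen at FCC-ee \cite{ar} gives about $3\cdot10^7$ radiative decays. The real difficulties will be an inclusive selection of baryonic final states and the reconstruction of the rest frame. We have not studied them.

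\section{Conclusion}

The comparison of penguin and tree values of $|V_{ts}V_{tb}^*|$ was first limited by the $B\to K^*$ form factor. In its inclusive form it meets the resolved-photon corrections. We have shown that at leading order these can be avoided by a choice of hadron and of spin state. The charm loop and the quark conversion act on the $b$ spin opposite to the one which emits a direct photon, and in $\Lambda_b$ the two spin states can be separated. The gluon conversion enters the CP-averaged rate only through the helicity of the light quarks, whose average vanishes in $\Lambda_b$.

The ratios (\ref{zeta}) are therefore free of the hadronic terms which limit the best present radiative determination, and we have supplied the ${\cal O}(\alpha_s)$ correction needed to use them. No inclusive $\Lambda_b\to X_s\gamma$ data exist, so the number (\ref{now}) is not changed today. An experimental study of this mode at a $Z$ factory is the next step.

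\begin{table}[h]
\caption{Resolved-photon terms of order $\Lambda/m_b$ in the CP-averaged integrated rate. The meson entries are published estimates. The baryon entries are derived in Sections 3.1 and 3.2.}
\begin{center}
\small
\begin{tabular}{|l|l|l|l|}
\hline
Mechanism&$\bar B\to X_s\gamma$&$\Lambda_b$, unpolarized&$\Lambda_b$, $\Gamma_-$\\ \hline
Charm loop (II)&about $+3\%$ \cite{misiak};&0, all orders&0, all orders\\
&2.6--8.9\%, or 2.6--13\%&&\\
&with scale variation \cite{update}&&\\ \hline
Gluon conversion (III)&$\pm0.7\%$ \cite{misiak}&0, lowest order&0, lowest order\\ \hline
Quark conversion (I)&$\pm0.9\%$ \cite{misiak}&present&0, all orders\\ \hline
\end{tabular}
\end{center}
\end{table}

\end{document}
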